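# $P$–$V$ criticality and Joule-Thomson expansion of Hayward-AdS black holes in Lovelock gravity of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hayward-AdS black holes in the extended phase space, in any dimension $D\ge4$ and with any finite number of nonnegative Lovelock couplings. The phase diagram is of Van der Waals type for all couplings and charges if and only if $D=4$, $5$ or $7$. In Einstein-Gauss-Bonnet gravity the only exception is $D=6$. Every exceptional case admits a triple point. In contrast, each isenthalp always has exactly one Joule-Thomson inversion point, and the inversion curve is strictly increasing. In four dimensions we determine the exact range of the ratio of the minimum inversion temperature to the critical temperature over all couplings and charges. It is $[0.4463\ldots,\,0.7967\ldots)$, and both endpoints are given in closed form.

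## I. Introduction

Lovelock gravity adds higher powers of the curvature to the Einstein action while keeping second-order field equations. In a fixed dimension only finitely many of these terms are dynamical. Higher orders with the same static spherical field equation are supplied by quasi-topological gravity for $D\ge5$ (see [1]). In four dimensions they come from the rescaling of Glavan and Lin [2], extended to all orders in [3].

When the cosmological constant is read as a pressure, charged AdS black holes show a Van der Waals transition [4] and a Joule-Thomson effect [5]. For Maxwell-charged Gauss-Bonnet and third-order Lovelock black holes, Wei and Liu [6] and Frassino et al. [7] found triple points and noticed the special role of $D=6$. Inversion curves in these theories were plotted in [8]. They need not be simple in general: in other theories an isenthalp can have two inversion points [9]. The ratio $T_i^{\min}/T_c$ equals $1/2$ for Reissner-Nordström-AdS [5], and it has since been evaluated model by model, for instance in [10].

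Regular black holes of Hayward and Bardeen type [11] have been embedded in Einstein-Gauss-Bonnet (EGB) gravity [12]. The work closest to ours is that of Zhang, Zhang, Zou and Yue [13]. Using Descartes' rule, they showed that the 4D Hayward-AdS EGB black hole has one critical point for every positive coupling and charge. They illustrated the first-order transition and the inversion curves numerically. Critical exponents were later obtained for nonsingular 4D EGB black holes [14] and for vacuum 4D Lovelock black holes [15]. Particular infinite quasi-topological towers were analysed in [1].

Here we treat all orders and dimensions together. We find exactly which curvature orders preserve the Van der Waals diagram (Theorem 1), describe the Joule-Thomson expansion globally (Theorem 2), and determine all possible values of $T_i^{\min}/T_c$ in four dimensions (Theorem 3). Section II covers the phase transitions, Section III the Joule-Thomson expansion, and Section IV contains closing remarks.

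## II. Thermodynamics and phase transitions of the black holes

Put $n=D-1$ and consider

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{D-2}^2,\qquad f=1-r^2\psi .$$

The theory is specified by a polynomial

$$h(\psi)=\sum_{k\ge1}\alpha_k\psi^k,\qquad \alpha_1=1,\quad \alpha_k\ge0 .$$

For matter with $T^t{}_t=T^r{}_r=-\rho$, the field equations reduce to $[r^n(h+p)]'=16\pi r^{n-1}\rho/(n-1)$, where $p=1/l^2$ [1,3]. We study the regular solutions

$$h(\psi)+p=\frac{m}{W(r)},\qquad W=(r^\nu+g^\nu)^{n/\nu},\qquad g>0,\quad \nu\ge D-2. \tag{1}$$

The Hayward profile is $\nu=D-1$ and the Bardeen profile is $\nu=D-2$. The solution of [13] has $D=4$, $\nu=3$ and $h=\psi+\alpha_2\psi^2$. In $D=4$ we also allow $g=0$, provided some $\alpha_k$ with $k\ge2$ is positive.

The mass and pressure are $M=(n-1)\Omega m/16\pi$ and $P=n(n-1)p/16\pi$, where $\Omega$ is the area of the unit sphere. Define

$$x=1/r_+,\quad \tau=4\pi T,\quad K=1+(gx)^\nu,\quad H=h(x^2),\quad A=xK\,h'(x^2).$$

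At the horizon $\psi=x^2$ and $\partial_r\psi=-x^2(\tau+2x)$. Differentiating (1) therefore gives the equation of state

$$np=(\tau+2x)A-nH=\tau A+B, \tag{2}$$

$$B=\sum_k(2k-n)\alpha_kx^{2k}+2g^\nu\sum_kk\alpha_kx^{2k+\nu}.$$

The slope of an isotherm is

$$E(x,\tau):=n\,\partial_xp=A'(\tau-\tau_s),\qquad \tau_s=-B'/A'. \tag{3}$$

Critical points are the stationary points of the spinodal temperature $\tau_s$ with $\tau_s>0$. The negative terms of $B$ have degree below $n$, and its positive terms have degree above $n$. Hence $B'/x^{n-1}$ increases from $-\infty$ to $+\infty$. It follows that $\tau_s$ is positive exactly on one bounded interval $(0,x_e)$ and vanishes at both ends. We write $\tau_c=\max\tau_s$.

The source in (1) depends on $m$, so the first law requires a choice of ensemble [16,17]. As in [13], we hold $g$ and the couplings fixed and compare black holes only with each other. We use the integrable first law $dM=TdS+VdP$ (cf. [18]), for which

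$$V=\frac{\Omega W}{n},\qquad S=\frac{(n-1)\Omega}{4}\int^{r_+}\frac{W\,h'(r^{-2})}{r^2}\,dr .$$

The equilibrium state minimizes $G=M(r_+,P)-TS(r_+)$ over $r_+$, and

$$\partial_{r_+}G=V'(r_+)\,[P-P(r_+,T)],\qquad \partial_PG=V. \tag{4}$$

Equations (2) and (4) have three consequences for $T>0$:

- If $P>0$, then $G\to+\infty$ both as $r_+\to0$ and as $r_+\to\infty$.
- If $P=0$, then $G\to-\infty$ as $r_+\to\infty$.
- A local minimum of $G$ has $E\ge0$.

The proofs use only (4) and these facts. They therefore apply equally if coexistence is defined by the equal-area law in the geometric volume $\Omega r_+^n/n$. Critical points and inversion curves do not depend on the choice of entropy.

If $h'$ has a negative zero, let $\psi_*$ be the largest one. The Einstein branch is then asymptotically AdS only for $p<p_{\max}=-h(\psi_*)$, and all diagrams are to be cut off at this pressure. Otherwise $p_{\max}=\infty$.

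Call a curvature order $k$ *exceptional* in dimension $D$ if

$$3\le k<\frac{D-1}{2}\qquad\text{or}\qquad (k,D)=(2,6).$$

**Theorem 1.**

*(a) Suppose $\alpha_k=0$ for every exceptional $k$. Then there is exactly one critical point. It has $T_c,P_c>0$ and mean-field exponents. The first-order transitions form a single strictly increasing curve from $(0,0)$ to $(T_c,P_c)$, with exactly two phases coexisting along it. For $D=4,5$ the whole curve lies below $p_{\max}$.*

*(b) Suppose $k$ is exceptional and $h=\psi+\alpha_k\psi^k$ with $\alpha_k>0$. Then, for an open interval of $g$, there is a triple point with $T>0$ and $0<p<p_{\max}$.*

*In particular, the Van der Waals diagram holds for all couplings and charges if and only if $D\in\{4,5,7\}$. In EGB gravity it holds for all $\alpha_2,g>0$ if and only if $D\ne6$.*

**Proof of (a).** We first show that, for $\tau>0$, the function $E(\cdot,\tau)$ has at most two positive zeros counted with multiplicity.

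Suppose $D\le5$ or $\alpha_2=0$. Then $E=\tau-2(n-2)x+R(x)$, where $R$ is a nonzero sum of powers $x^j$, $j\ge2$, with positive coefficients. So $E''>0$, and the claim follows.

In the remaining case $n\ge6$. With $z=\alpha_2x^2$,

$$E=\tau(1+6z)-2(n-2)x-4(n-4)xz+R(x).$$

Now $R$ has positive coefficients and exponents at least $4$, and at least one exponent exceeds $4$. We have

$$\frac{x^5(E/x^4)'}{4(1+3z)}=-\tau+\frac{x\,[3(n-2)+2(n-4)z]}{2(1+3z)}+\frac{xR'-4R}{4(1+3z)} .$$

The last term has positive derivative. The derivative of the middle term is

$$\frac{3\,[\,4(1-z)^2+(n-6)(1-z+2z^2)\,]}{2(1+3z)^2}\ge0 .$$

Thus $(E/x^4)'$ has at most one zero, which is simple. Rolle's theorem gives the claim.

Every maximizer of $\tau_s$ is a multiple zero of $E(\cdot,\tau_c)$. So there is only one, $x_c$, and it is exactly a double zero. For $0<\tau<\tau_c$ there is a zero on each side of $x_c$. These zeros $x_-<x_+$ must be simple, and there are no others. Hence the critical point is unique.

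Since $E(\cdot,\tau_c)\ge0$, we have $np_c=\int_0^{x_c}E\,dx>0$. At the critical point $\partial_x^3p>0$ and $\partial_x\partial_\tau p>0$, and $S$ depends only on $V$. This is the expansion that gives the mean-field exponents $0,\frac12,1,3$ [4].

For $\tau\ge\tau_c$ the isotherm is strictly monotonic, so $G$ has a single minimum. For $\tau<\tau_c$ it has a large and a small local minimum precisely when

$$\max\{0,p(x_+)\}<p<p(x_-).$$

On this interval $\partial_P(G_L-G_S)=V_L-V_S>0$. The difference is positive at the upper end, where the large minimum merges with the maximum. It is negative near the lower end, where either the small minimum merges with the maximum or $G_L\to-\infty$. So there is exactly one coexistence pressure, and it obeys

$$\frac{dP}{dT}=\frac{1}{V_L-V_S}\int_{V_S}^{V_L}\partial_TP\,dV>0 .$$

The bounds on $p$ force it to $0$ as $T\to0$ and to $P_c$ as $T\to T_c$.

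Finally let $n\le4$. At $x=x_c$ we have $xR'=2(n-2)x$ and $R\le xR'/2$, so $(n-2)x\le\tau_c\le2(n-2)x$. Convexity of $E$ gives $np_c\le\tau_cx/2$, hence $p_c\le x^2/2$. Also $6\tau_c\,[h'(x^2)-1]\le xR'$, so $h'(x^2)\le4/3$. Therefore $h'\ge2/3$ on $[-x^2,0]$, and $p_{\max}\ge2x^2/3>p_c$. ∎

**Proof of (b).** Put $w=k\alpha_kx^{2k-2}$, and mark quantities at $g=0$ by an index $0$. Then

$$\tau_{s0}=\frac{2x\,[\,n-2+(n-2k)w\,]}{1+(2k-1)w},$$

which is unbounded because $2k<n$. At the point $\bar x$ where $w=1$,

$$\frac{d\ln\tau_{s0}}{d\ln x}=1-(k-1)^2\Big(\frac1k+\frac1{n-k-1}\Big)\le0 .$$

The expression vanishes for $(k,n)=(2,5)$ and is negative for $k\ge3$.

*The point $\bar x$ is never critical when $g>0$.* Write $E=E_0+R_1$, where $R_1$ has positive coefficients and exponents at least $\nu$. Suppose $E(\bar x,\tau)=0$ with $\tau>0$. Then $E_0=-R_1$ at $\bar x$. Using (3) and $xA_0''/A_0'\le2k-2$, we get

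$$xE'=\frac{xA_0''}{A_0'}E_0-xA_0'\tau_{s0}'+xR_1'\ge(\nu-2k+2)R_1>0 .$$

*For some $g$, the spinodal has two global maximizers.* For large $g$ we have $x_e<\bar x$, so the maximum of $\tau_s$ lies to the left of $\bar x$. As $g\to0$, $\tau_s$ tends pointwise to the unbounded function $\tau_{s0}$, while $\tau_s\le\tau_{s0}$ everywhere. So for small $g$ the maximum lies to the right of $\bar x$. By continuity the maxima on the two sides agree at some $g=g_*$. Since $\bar x$ is not critical, there are then global maximizers $x_a<\bar x<x_b$.

*This forces a triple point.* Let $G_1,G_2,G_3$ be the minima of $G$ over $(0,x_a]$, $[x_a,x_b]$ and $[x_b,\infty)$. As a function of $P$, the difference $G_1-G_3$ increases with slope at least $V(x_a)-V(x_b)>0$. It tends to $-\infty$ as $P\to0$. Hence it vanishes at a unique pressure $P_0(\tau)>0$, which is continuous in $\tau$. Let $\Delta(\tau)=G_2-G_1$ at that pressure.

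At $\tau=\tau_c$ the isotherm is strictly monotonic, so $G$ has only one stationary point. The equality $G_1=G_3$ puts it inside $(x_a,x_b)$, and so $\Delta<0$.

For $0<\tau<\min_{[x_a,x_b]}\tau_s$ we have $E<0$ on $[x_a,x_b]$. This interval then contains no minimum of $G$, and so $\Delta>0$.

Thus $\Delta$ vanishes at some $\tau\in(0,\tau_c)$. There $E<0$ at $x_a$ and at $x_b$, so neither point is a minimum. The three intervals therefore contain three distinct global minima.

Now choose $\tau_1<\tau_2<\tau_c$ with $\Delta(\tau_1)>0>\Delta(\tau_2)$. These inequalities persist for $g$ near $g_*$, as do $\tau_s(x_a),\tau_s(x_b)>\tau_2$. The triple point persists with them.

*The triple point lies below $p_{\max}$.* For odd $k$, $p_{\max}=\infty$. Let $k$ be even. Since $E(x_a,\tau)<0$, the triple-point pressure is at most the value of $p$ at some zero $x<x_a$ of $E$. At that zero $w<1$ and

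$$(\tau+2x)A'=nH'-2A\le2(n-1)x(1+w),\qquad \frac{xA'}{A}\ge\frac{1+(2k-1)w}{1+w}\ge1+w .$$

Equation (2) then gives

$$p\le2(1-1/n)x^2-H<x^2-\alpha_kx^{2k}=-h(-x^2)<p_{\max}.\qquad∎$$

## III. Joule-Thomson expansion of the black holes

The Joule-Thomson coefficient is $\mu=(\partial T/\partial P)_M$. An expanding black hole cools when $\mu>0$ and heats when $\mu<0$. The next theorem holds for all the black holes (1), including those with triple points.

**Theorem 2.** *Every isenthalp with positive-temperature states has exactly one inversion point, which is its global temperature maximum. This point has $P>0$ exactly when $M$ exceeds a threshold. For $P\ge0$ the inversion curve is the graph of a strictly increasing, unbounded function $T_i(P)$, with $T_i^{\min}=T_i(0)>0$. At pressure $P\ge0$, a black hole cools if and only if its radius exceeds the inversion radius $r_i(P)$.*

**Proof.** Define

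$$U=K^{1+n/\nu}h'(x^2),\qquad \eta=xU'/U,\qquad q=n-1-\eta .$$

For a positive sum of powers $F$, the derivative of $xF'/F$ with respect to $\ln x$ is the variance of the exponents. Applying this to $K$ and $h'(x^2)$ shows that $q$ decreases strictly from $n-1$ to a limit $\le0$. Let $x_1<x_2\le\infty$ be the points where $q=1$ and $q=0$.

At fixed $m$, equations (1) and (2) give $\tau+2x=nm\,x^{n-1}/U$ and $p=m/W-H$. Hence

$$\frac{dp}{dx}=h'(x^2)\,\tau,\qquad x\frac{d\tau}{dx}=q(\tau+2x)-2x. \tag{5}$$

For $\tau>0$, $\mu$ has the sign of the second expression. It can vanish only for $x_1<x<x_2$, and it does so when

$$\tau=\tau_i(x)=2x\Big(\frac1q-1\Big),\qquad m=m_i(x)=\frac{m_e(x)}{q},\qquad m_e:=\frac{2U}{n\,x^{n-2}} .$$

Here $m_e$ is the mass parameter at zero temperature. It diverges as $x\to0$ and as $x\to\infty$. Since $xm_e'/m_e=1-q$, it decreases up to $x_1$ and increases afterwards.

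So an isenthalp has states with $\tau>0$ exactly when $m>m_e(x_1)$. These states form an interval, with $\tau=0$ at both ends. On $(x_1,x_2)$, $m_i$ increases strictly from $m_e(x_1)$ to $\infty$, and $\tau_i$ increases strictly from $0$ to $\infty$. This proves the first assertion.

The inversion pressure obeys $p_i'=h'\tau_i+m_i'/W>0$, and it diverges at $x_2$. Along $\tau=0$ the pressure starts from $0$ at $x=0$ and has derivative $m_e'/W<0$ up to $x_1$. Hence $p_i(x_1)<0$. So $p_i$ crosses zero exactly once, at positive temperature, which gives the mass threshold and the properties of $T_i(P)$.

By (5), all states with $x\le x_1$ cool and all states with $x\ge x_2$ heat. In between, cooling means $\tau>\tau_i(x)$, or equivalently $p>p_i(x)$. This proves the last assertion. ∎

The criterion must be stated in terms of the radius. For fixed $T<T_i^{\min}$ and $P\to0$, the stable black hole becomes arbitrarily large. It therefore cools, although it lies below the inversion curve in the $T$–$P$ plane.

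We now turn to $D=4$, $\nu=3$ and the ratio $\mathcal R=T_i^{\min}/T_c$. Define

$$a=\frac{\sqrt{33}-5}{4}=0.18614\ldots,\quad b=\frac{\sqrt{33}-1}{8}=0.59307\ldots,\quad \theta=\frac{\sqrt{4\sqrt3-6}}{3}=0.32114\ldots$$

These satisfy $2a^2+5a=1$, $4b^2+b=2$ and $2b=1+a$. The map $t\mapsto(1-t)/(1+2t)$ exchanges $a$ and $b$.

**Theorem 3.** *For 4D Hayward-AdS black holes, as the order, the couplings $\alpha_k\ge0$ and the charge $g\ge0$ vary (not all zero), $\mathcal R$ takes exactly the values*

$$\mathcal R_-\le\mathcal R<\mathcal R_+,\qquad \mathcal R_-=\frac{a\sqrt b}{\theta}=0.4463\ldots,\qquad \mathcal R_+=\frac{b\sqrt a}{\theta}=0.7967\ldots$$

*The minimum is attained by the neutral EGB black hole.*

**Proof.** The neutral EGB black hole has $\tau_s=2x(1-2\alpha_2x^2)/(1+6\alpha_2x^2)$. Its critical point is

$$\alpha_2x_c^2=z_c=\frac{2\sqrt3-3}{6},\qquad \tau_c=\frac{\theta}{\sqrt{\alpha_2}},\qquad \theta=2\sqrt{z_c/3}. \tag{6}$$

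In general, write $Kh'(x^2)=1+\sum_{j\ge2}c_jx^j$, where $c_{2k-2}=k\alpha_k$ and $c_{2k+1}=g^3k\alpha_k$. Define

$$(e_j,J_j,N_j)=\begin{cases}\big(2-\frac{6}{j+2},\ j,\ j+2\big),& j\text{ even},\\[2pt] (2,\ j+3,\ j+3),& j\text{ odd}.\end{cases}$$

Then $(1+e_j)N_j=3J_j$ and $(j+2)e_j=2(J_j-1)$. Equations (2) and (3) become

$$3p=\tau x-x^2+\sum_jc_jx^{j+1}(\tau+e_jx),$$

$$E=\tau-2x+\sum_jc_jx^j\big[(j+1)\tau+(j+2)e_jx\big]. \tag{7}$$

The ratio $\mathcal R$ is scale invariant, so we may place any chosen zero-pressure black hole at $x=1$. Its temperature $\tau=t>0$ then obeys

$$\sum_jc_j(t+e_j)=1-t. \tag{8}$$

*Step 1: the upper bound.* Place the hottest zero-pressure black hole at $x=1$, so that $4\pi T_i^{\min}\le t<1$. There $\partial_x(p/x)=0$, which reads $\sum c_j[jt+(j+1)e_j]=1$. The ratio of this bracket to $t+e_j$ is $j+e_j/(t+e_j)$, and it is smallest for $j=2$. With (8) this gives $(1-t)(4t+3)\le2t+1$, that is, $t\ge b$.

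Set $\xi=\sqrt{z_c/a}=0.6446\ldots$ and $s=t/\mathcal R_+=2\xi t/(\sqrt3\,b)$. By (7),

$$E(\xi,s)=s-2\xi+\sum_jc_j(t+e_j)\rho_j,$$

where $\rho_j$ is the average of $(j+1)\xi^j/\mathcal R_+$ and $(j+2)\xi^{j+1}$ with weights $t$ and $e_j$.

- For $j=2$ these numbers exceed $1.56$ and $1.07$, and $t>e_2$. So $\rho_2>1.3$.
- For $j=3$ they are below $1.35$ and $0.87$, and $t<e_3$. So $\rho_3<1.2$.
- For $j\ge4$ both decrease with $j$ and are below $1.1$.

Using (8), we obtain

$$(2t+1)E(\xi,s)\le Q(t):=(2t+1)(s-2\xi)+(1-t)(6s\xi^2+4\xi^3),$$

with equality only in the neutral EGB case.

The function $Q$ is quadratic in $t$, with negative leading coefficient because $3\xi^2>1$. It vanishes at $t=b$, where $(\xi,s)$ is the critical point (6) for $\alpha_2=a$. The product of its roots is

$$\frac{\sqrt3\,b\,(1-2\xi^2)}{2(3\xi^2-1)}=b^2 .$$

Indeed, after inserting $\xi^2=z_c/a$ and $2b=1+a$, this identity reduces to $2a^2+5a=1$. So $b$ is a double root and $Q\le0$.

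Thus $E(\xi,s)\le0$, which gives $\tau_c\ge s$ and $\mathcal R\le\mathcal R_+$. Equality would require the neutral EGB case, and Step 2 shows that this case has $\mathcal R=\mathcal R_-$.

*Step 2: reduction of the lower bound.* Now place the zero-pressure inversion point at $x=1$. By (5), $\eta=2(t+1)/(t+2)$ there. Put $Z=1+\sum c_j$. Equation (8) and the definition of $\eta$, with $U=K^2h'$, give

$$\sum_jc_j(1+e_j)=(1-t)Z,\qquad \sum_jc_jJ_j=\eta Z. \tag{9}$$

Since $J_j/(1+e_j)=N_j/3\ge4/3$, we get $4(1-t)\le3\eta$, that is, $t\ge a$. For the neutral EGB black hole equality holds. Then $t=a$ and $\alpha_2=b$, so $\mathcal R=\mathcal R_-$ by (6).

Put $\kappa=1/(2\mathcal R_-)>1.12$ and $s=2\kappa t$. We must show $\tau_c\le s$, or equivalently $E(x,s)\ge0$ for all $x$. This is clear for $x\le s/2$. For larger $x$ we use the arithmetic-geometric mean inequality in the form

$$y^j\ge\varepsilon_j\,y_0^{\,j-1}(y-y_0),\qquad \varepsilon_j=\frac{j^j}{(j-1)^{j-1}}>e\,(j-1),\qquad y,y_0>0. \tag{10}$$

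For $x>s/2$, the bracket in (7) is at least $(j+J_j)s$. By (10) with $y_0=s/2$, the $j$-th term of the sum is then at least $c_j\omega_j(2x-s)$, where

$$\omega_j=(j+J_j)\,\varepsilon_j(\kappa t)^j\qquad(j\ge3).$$

For $j=2$, equation (6) gives the same statement with the optimal constant

$$\omega_2=\frac{s^2}{2\theta^2}=\beta t^2,\qquad \beta=\frac1{2a^2b}=24.33\ldots$$

It therefore suffices to prove $\sum c_j\omega_j\ge1$.

If $\kappa t\ge1$, then $\omega_j\ge J_j$ for all $j$, and (9) gives the result. It remains to treat $a\le t<0.893$. Define

$$Y(t)=\frac{t(13-14t)(t+2)}{2(t+1)},\qquad L_j=(1+e_j)(1+14t)-1-J_jY .$$

By (9),

$$\sum_jc_jL_j=1+Z\,[(1+14t)(1-t)-1-\eta Y]=1 .$$

So it is enough to prove $\omega_j\ge L_j$ for every $j$.

*Step 3: proof that $\omega_j\ge L_j$.* For $j=2$,

$$(1+t)(\omega_2-L_2)=(\beta-14)t^3-(36-\beta)t^2+\tfrac92t-\tfrac12 .$$

This cubic vanishes at $t=a$. It is increasing because $(36-\beta)^2<\frac{27}{2}(\beta-14)$. Hence $\omega_2\ge L_2$.

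For $j\ge3$ we have $N_j\ge6$ and

$$L_j\le\frac{J_j}{N_j}\,(2+42t-N_jY). \tag{11}$$

The function $Y$ is concave, since $2Y=27-t-14t^2-27/(1+t)$. Its values include $Y(0.18)>1.74$, $Y(\frac14)=2.1375$, $Y(\frac12)=2.5$ and $Y(0.893)>0.33$. Checking endpoints gives

$$Y\ge\begin{cases}(2+42t)/6&\text{on }[0.18,\tfrac14],\\ 1.775+1.45\,t&\text{on }[\tfrac14,\tfrac12],\\ 5.225-5.5\,t&\text{on }[\tfrac12,0.893].\end{cases}$$

By (11), $L_j\le0$ on the first interval for all $j\ge3$, and on the second interval for $j\ge7$.

In the other cases with $j\le10$, inserting these bounds in the definition of $L_j$ gives $L_j\le ut-v$. By (10), $Ct^j\ge ut-v$ holds whenever $C\ge C_*=u(u/v)^{j-1}/\varepsilon_j$. In the table, $\omega_j/t^j$ is rounded down and $C_*$ is rounded up.

| $j$ | $\omega_j/t^j$ | $ut-v$ on $[\frac14,\frac12]$ | $C_*$ | $ut-v$ on $[\frac12,0.893]$ | $C_*$ |
|---|---|---|---|---|---|
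| 3 | 85 | $33.3t-8.65$ | 74 | $75t-29.35$ | 73 |
| 4 | 119 | $22.2t-6.1$ | 113 | $50t-19.9$ | 84 |
| 5 | 279 | $30.4t-12.2$ | 97 | $86t-39.8$ | 154 |
| 6 | 353 | $22.8t-9.4$ | 129 | $64.5t-30.1$ | 196 |
| 7 | 663 | – | – | $97t-50.25$ | 285 |
| 8 | 806 | – | – | $77.6t-40.4$ | 368 |
| 9 | 1344 | – | – | $108t-60.7$ | 470 |
| 10 | 1603 | – | – | $90t-50.75$ | 606 |

In every row $\omega_j/t^j$ exceeds $C_*$, as required.

For $j\ge11$ only the third interval remains, and $N=N_j\ge14$. By (11) it suffices to show

$$(2N-3)\,\varepsilon_j(\kappa t)^j\ge(5.5N+42)(t-t_N),\qquad t_N=\frac{5.225N-2}{5.5N+42}.$$

We have $\kappa t_N\ge1.064\,(N-0.4)/(N+7.7)$. The inequality $\ln(u/v)\le(u-v)/\sqrt{uv}$ for $u\ge v$, together with $(N+7.7)(N-0.4)\ge(N+3)^2$, gives

$$-(N-3)\ln(\kappa t_N)\le(N-3)\Big(\frac{8.1}{N+3}-0.062\Big)=8.472-\frac{48.6}{N+3}-0.062(N+3)<5.1 .$$

Since $N-4\le j-1\le N-3$, it follows that $(\kappa t_N)^{j-1}>0.006$ and $\varepsilon_j>e(N-4)$. Applying (10) with $y_0=\kappa t_N$, the required inequality follows from

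$$0.049\,(2N-3)(N-4)^2\ge5.5N+42 .$$

At $N=14$ this reads $122.5\ge119$, and the left side grows faster than the right. Hence $\mathcal R\ge\mathcal R_-$.

*Step 4: every value occurs.* Take $g=0$ and $h=\psi+\psi^2+a^{1-k}k^{-3/2}\psi^k$, and let $k\to\infty$. On $0<x\le\sqrt a$, the functions $h/\psi$ and $h'$ converge uniformly to their EGB values. The zero-pressure temperature therefore converges uniformly to $x(1-x^2)/(1+2x^2)$.

For each fixed $x<\sqrt a$, $h''$ converges as well. The zero-pressure black hole at $x$ then cools for large $k$, because the EGB inversion point is at $\sqrt b>\sqrt a$. At $x=\sqrt a$, however, $h''\to\infty$, so $q<0$ and the black hole heats. By Theorem 2 the inversion point tends to $\sqrt a$, and so $4\pi T_i^{\min}\to b\sqrt a$.

The extra term increases $E$, so $\tau_c\le\theta$. Since $z_c<a$, we also have $\tau_s(\sqrt{z_c})\to\theta$. Hence $\tau_c\to\theta$ and $\mathcal R\to\mathcal R_+$.

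Finally, $\mathcal R$ depends continuously on $\alpha_k$. Decreasing $\alpha_k$ to zero covers all values down to $\mathcal R_-$. ∎

## IV. Closing remarks

The uniqueness of the critical point found in [13] for 4D EGB gravity extends to a complete Van der Waals diagram at every curvature order in $D=4,5,7$. In all other dimensions some nonnegative couplings produce a triple point, and Theorem 1 identifies exactly which orders are responsible.

The Joule-Thomson expansion has no such exceptions: there is always a single increasing inversion curve. In four dimensions the minimum inversion temperature lies between about $0.446\,T_c$ and $0.797\,T_c$, and neither bound can be improved.

These results assume finitely many nonnegative couplings and the fixed-$g$ ensemble. The constrained ensembles of [17] use a different free energy and can have different first-order behaviour. We have shown that the triple-point interval of $g$ exists, but we have not located its endpoints.
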